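\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SC}{\mathcal{T}}
\newcommand{\loc}{\mathcal{A}_f^{\varphi_1,\varphi_2}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A log-log Tauberian theorem for localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p=1,2,\infty$, the density of localization operators in the Schatten class $\SC^p$ is decided by the zeros of the ambiguity function $A$ of the windows. We treat $1<p<2$ for arbitrary windows in $L^2$. If $M$ is a decreasing function with $\int_0^1\log\log M=\infty$, then every zero near which $M(|A|)$ is integrable may be disregarded. This is false whenever the integral converges. The proof rests on an estimate for the Fourier coefficients of $e^{iuG}$ that holds for every real function $G$ in the Wiener algebra.
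\end{abstract}
\maketitle

\section{Introduction}

Two windows $\varphi_1,\varphi_2\in L^2(\R^d)$ and a symbol $f$ on phase space define the localization operator
\[
\loc\psi=\iint_{\R^{2d}}f(z)\langle\psi,\pi(z)\varphi_1\rangle\,\pi(z)\varphi_2\,dz,
\]
where $\pi(x,\omega)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$. Bayer and Gr\"ochenig \cite{BG} studied when the operators with symbols in $L^p$ are dense in the Schatten class $\SC^p$. Using quantum harmonic analysis \cite{W,KLSW}, Luef and Skrettingland \cite[Thm.~7.7]{LS} gave the answer for three exponents, in terms of the zero set $Z$ of the cross-ambiguity function $A=A(\varphi_2,\varphi_1)$. Density holds for $p=1$ exactly when $Z$ is empty, for $p=2$ exactly when $Z$ is a null set, and for $p=\infty$ (in the weak* sense) exactly when $Z$ has no interior. For $1<p<2$ they obtain density when $Z$ is empty.

Each of the three conditions says that $Z$ is \emph{$p$-negligible}: it supports no nonzero distribution with Fourier transform in $L^q$, where $\frac1p+\frac1q=1$. This remains sufficient for $1<p<2$, by the results of Beurling, Pollard and Herz \cite{Be,Po,He} and the correspondence between functions and operators of Kiukas et al.\ \cite{KLSW}. Lev and Olevskii \cite{LO} discovered that zero sets do not decide the closure of translates in this range, and their examples were carried over to trace class operators in \cite{KLSW}. This raises the question of which further information about $A$ will force density.

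We answer this question for integrability conditions. Note that the criterion for $p=1$ asks that $1/A$ be locally bounded, and the one for $p=2$ that $1/A$ be finite almost everywhere. Between them lie the conditions $M(|A|)\in L^1_{\mathrm{loc}}$, where $M(s)$ grows as $s\to0$. Our main result, theorem \ref{thm:main}, is the following. \emph{Let $1<p<2$. Local integrability of $M(|A|)$ outside a $p$-negligible set implies density in $\SC^p$, for all windows in $L^2(\R^d)$, if and only if}
\begin{equation}\label{eq:lev}
\int_0^1\log\log M(s)\,ds=\infty .
\end{equation}
The integral is the one in Levinson's log-log theorem \cite{Le}, and the threshold depends neither on $p$ nor on $d$. The earlier sufficient condition is the case where the exceptional set is all of $Z$, and example \ref{ex:beyond} shows that the new one covers more windows. Under \eqref{eq:lev} we also approximate individual operators when density fails.

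The main step, in section \ref{sec:exp}, is an estimate which implies that
\begin{equation}\label{eq:nqa}
\int_1^\infty\log\big\|\widehat{e^{iuG}}\big\|_{\ell^p}\,\frac{du}{u^2}<\infty\qquad(1<p\le2)
\end{equation}
for \emph{every} real function $G$ with an absolutely convergent Fourier series. The density theorems are deduced in section \ref{sec:density}. To our knowledge they are new even for translates in $\ell^p(\Z)$. Section \ref{sec:sharp} and the appendix contain the counterexamples.

\section{Prerequisites}

\subsection{Notation and conventions}
The exponents $p$ and $q$ are always conjugate, and points of $\R^{2d}$ are written $z=(x,\omega)$. We put $V_\phi\psi(z)=\langle\psi,\pi(z)\phi\rangle$ and $A(\psi,\phi)(z)=e^{\pi ix\cdot\omega}V_\phi\psi(z)$. The symplectic Fourier transform is
\[
\F_\sigma f(z)=\iint_{\R^{2d}}f(z')e^{-2\pi i(\omega\cdot x'-\omega'\cdot x)}\,dz',
\]
and $\F L^r$ is the space $\F_\sigma L^r(\R^{2d})$ with the norm inherited from $L^r$.

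A \emph{gauge} is a nonincreasing function $M:(0,\infty)\to[e,\infty)$. We agree that $M(0)=\infty$ and $0\cdot\infty=0$. For $k\ge0$ let $s_k$ be the length of the interval $\{0<s\le1:M(s)>e^{2^k}\}$. Then \eqref{eq:lev} is equivalent to $\sum_ks_k=\infty$.

\subsection{Convolutions and the Fourier-Wigner transform}
Let $S,T\in\SC^1$, and let $\check T$ be the conjugate of $T$ by the parity operator. Following Werner \cite{W}, one sets
\begin{gather*}
f\ast S=\iint_{\R^{2d}}f(z)\pi(z)S\pi(z)^*\,dz,\qquad S\ast T(z)=\tr\big(S\pi(z)\check T\pi(z)^*\big),\\
\F_WS(z)=e^{-\pi ix\cdot\omega}\tr(\pi(-z)S).
\end{gather*}
We write $T_0$ for the projection onto the Gaussian $2^{d/4}e^{-\pi|t|^2}$, so that $\F_WT_0(z)=e^{-\pi|z|^2/2}$. The following facts are in \cite[Sections 4--7]{LS}; see also \cite{W,KLSW}.

\begin{prop}\label{prop:qha}
Let $S,T\in\SC^1$ and $1\le p<\infty$.
\begin{enumerate}
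\item If $S=\langle\cdot,\varphi_1\rangle\varphi_2$, then $f\ast S=\loc$ and $\F_WS=A(\varphi_2,\varphi_1)$.
\item $\|f\ast S\|_{\SC^p}\le\|f\|_{L^p}\|S\|_{\SC^1}$, and $S\ast T\in L^1\cap L^\infty$.
\item $\F_W$ is injective, $\F_W(f\ast S)=\F_\sigma f\cdot\F_WS$ for $f\in L^1$, and $\F_\sigma(S\ast T)=\F_WS\cdot\F_WT$.
\item $L^p\ast T_0$ is dense in $\SC^p$. If $L^p\ast S$ is dense in $\SC^p$, then the translates of $S\ast T_0$ span a dense subspace of $L^p$.
\end{enumerate}
\end{prop}

Part (3) with $T=T_0$ shows that $g\,\F_WS\in\F L^1$ for all $g\in C_c^\infty(\R^{2d})$.

\subsection{Periodic functions}
On $\T^n=\R^n/\Z^n$ we write $e_y(t)=e^{2\pi iy\cdot t}$. The space $\F\ell^r$ consists of the distributions $F$ for which $\|F\|_r:=\|\hat F\|_{\ell^r}$ is finite. Lebesgue norms are always written $\|F\|_{L^r}$. The support of $\hat F$ is the \emph{spectrum} of $F$. We have $\|GF\|_r\le\|G\|_1\|F\|_r$, and $\log\|F\|_r$ is a convex function of $1/r$.

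\begin{lem}\label{lem:per}
If $g$ is a Schwartz function on $\R^{2d}$, then $F\mapsto gF$ is bounded from $\F\ell^r(\T^{2d})$ to $\F L^r$. The periodization of a compactly supported $h\in\F L^1$ belongs to $\F\ell^1$.
\end{lem}

\begin{proof}
We have $\widehat{gF}=\sum_y\hat F(y)\hat g(\cdot-y)$, and $\hat h=\hat h\ast\hat g$ if $g=1$ on the support of $h$. Both claims follow, since $\hat g$ is integrable and $\sum_y|\hat g(\cdot-y)|$ is bounded.
\end{proof}

\subsection{Negligible sets}\label{sec:negl}
A closed set $E\subset\R^{2d}$ is $p$-negligible if it supports no nonzero element of $\F L^q$. For $p<\infty$ this means, by the Hahn-Banach theorem, that the functions $g$ with $\F_\sigma g\in C_c^\infty(\R^{2d}\setminus E)$ are dense in $L^p$. The union of hyperplanes
\[
E_0=\{(x,\omega):x_1\in\tfrac12+\Z\}
\]
is $p$-negligible for all $p>1$. Indeed, after a smooth cutoff we need only consider $h\in\F L^q$ with compact support in a hyperplane $x_1=c$. Then $(x_1-c)^Nh=0$ for some $N$. So $\F_\sigma h\in L^q$ is a polynomial in one of the variables, and hence zero.

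\subsection{Dissociated sets}
A set $\Delta\subset\Z^n$ is \emph{dissociated} if its finite subsets have distinct sums. The \emph{dimension} of a finite set is the largest cardinality of a dissociated subset. We will use Rudin's inequality in the following standard form.

\begin{lem}\label{lem:rudin}
Let $X=\re\sum_{y\in\Delta}c_ye_y$, where $\Delta$ is dissociated and $c\in\ell^1$, and let $\varrho\ge\|c\|_{\ell^2}$. For $r\in\N$ and $\tau>0$,
\[
\|X\|_{L^{2r}}\le(6r)^{1/2}\varrho,\qquad|\{|X|>\tau\}|\le2e^{-\tau^2/(2\varrho^2)}.
\]
\end{lem}

\begin{proof}
Apply the inequality $e^{av}\le\cosh a+v\sinh a$, valid for $|v|\le1$, to each term of $X$ and multiply. Since $\Delta$ is dissociated, integration gives $\int e^{\lambda X}\le\prod_y\cosh(\lambda|c_y|)\le e^{\lambda^2\varrho^2/2}$ for real $\lambda$. Now use $(\lambda X)^{2r}\le(2r)!\cosh\lambda X$ with $\lambda^2=2r/\varrho^2$, and Markov's inequality with $\lambda=\pm\tau/\varrho^2$.
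\end{proof}

\section{Exponentials in the Wiener algebra}\label{sec:exp}

We first bound the exponential of a polynomial whose spectrum has small dimension. It is essential that $\|H\|_1$ enters only through its quotient by the dimension. The use of random Riesz products to detect dissociated subsets is in the spirit of Pisier's work on Sidon sets \cite{Pi}.

\begin{lem}\label{lem:low}
Let $H$ be a trigonometric polynomial whose spectrum has dimension at most $\nu\in\N$. Then
\[
\|e^{i\re H}\|_1\le\big(3+3\|H\|_1/\nu\big)^{4\nu}.
\]
\end{lem}

\begin{proof}
Assume that $h=\|H\|_1>0$, and let $\mu$ be the probability measure $|\hat H|/h$. Put
\[
N=\nu\lceil h^2/\nu^2\rceil,\qquad R=\sum_y\mu(y)\re e_y,\qquad\chi=e^{N(R-1)/2}.
\]
We will use the translates of $\chi$ as a partition of unity.

\emph{The integral of $\chi$:} Let $y_1,\dots,y_N$ belong to the spectrum of $H$. Write each subset sum of this sequence as $\sum_j\alpha_jy_j$, where $\alpha\in\N_0^N$ is as small as possible in the graded lexicographic order. Then $\sum_j\alpha_j\le N$. Suppose that $\sum_j\beta_jy_j=0$ for a nonzero $\beta\in\{-1,0,1\}^N$ supported in the support of $\alpha$. Both $\alpha+\beta$ and $\alpha-\beta$ would then represent the same sum, and one of them would be smaller than $\alpha$. Hence the $y_j$ with $\alpha_j\ne0$ are distinct and dissociated, and there are at most $\nu$ of them. The number of different subset sums is therefore at most
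\[
\binom N\nu\binom{N+\nu}\nu\le(4N/\nu)^{2\nu}.
\]
This bounds the number of nonzero coefficients of $\prod_j\frac12(1+e_{y_j})$, and these coefficients add up to $1$. Now choose the $y_j$ independently with law $\mu$. As $e^{(R-1)/2}\ge\frac12(1+R)\ge0$, Parseval's identity and the Cauchy-Schwarz inequality give
\[
\int\chi\ \ge\int\Big(\frac{1+R}2\Big)^N=\E\int\Big|\prod_{j=1}^N\frac{1+e_{y_j}}2\Big|^2\ge(4N/\nu)^{-2\nu}.
\]

\emph{The local estimate:} Fix $s\in\T^n$. We have $\chi\,e^{i\re H(\cdot+s)}=e^{P-N/2}$, where
\[
P=\sum_y\frac{\mu(y)}2\Big[\Big(\frac N2+ihc_y\Big)e_y+\Big(\frac N2+ih\overline{c_y}\Big)e_{-y}\Big]
\]
and $|c_y|=1$. The squared moduli of the two coefficients in the bracket have mean $N^2/4+h^2$. Thus
\[
\|P\|_1\le(N^2/4+h^2)^{1/2}\le N/2+h^2/N\le N/2+\nu,
\]
and so $\|\chi(\cdot-s)e^{i\re H}\|_1\le e^\nu$. Integrating over $s$, we obtain $\|e^{i\re H}\|_1\le e^\nu(4N/\nu)^{2\nu}$. It remains to note that $N/\nu\le(1+h/\nu)^2$ and $16e\le3^4$.
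\end{proof}

The next lemma is a weighted form of Bourgain's decomposition of a set into large dissociated sets and a remainder of small dimension \cite{Bo}.

\begin{lem}\label{lem:dec}
A trigonometric polynomial $G$ with $\hat G(0)=0$ is a finite sum $\sum_{j\ge0}G_j$ with the following properties, where $m_j=\|G_j\|_1$.
\begin{enumerate}
\item $\sum_jm_j=\|G\|_1$.
\item The spectrum of $G_j$ has dimension at most $2^j$.
\item $\|\re(\zeta G_j)\|_{L^{2r}}\le|\zeta|m_j(12r/2^j)^{1/2}$ for all $\zeta\in\mathbb C$ and $r\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\mu=|\hat G|$. Choose a dissociated set $\Delta_1$ of maximal cardinality in the support of $\mu$, let $\tau_1=\min_{\Delta_1}\mu$, and repeat with $\mu-\tau_1\mathbf 1_{\Delta_1}$ in place of $\mu$. The support shrinks at each step. We end with a finite sum $|\hat G|=\sum_l\tau_l\mathbf 1_{\Delta_l}$ in which $\bigcup_{l'\ge l}\Delta_{l'}$ has dimension $|\Delta_l|$. Set
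\[
G_j=\sum_{l:\ 2^{j-1}<|\Delta_l|\le2^j}\tau_l\sum_{y\in\Delta_l}\frac{\hat G(y)}{|\hat G(y)|}e_y .
\]
Then $m_j$ is the sum of $\tau_l|\Delta_l|$ over the same indices $l$. Parts (1) and (2) are immediate, and (3) follows by applying lemma \ref{lem:rudin} to each inner sum.
\end{proof}

\begin{thm}\label{thm:exp}
There is an absolute constant $C$ with the following property. For every $G\in\F\ell^1(\T^n)$ and $1<p\le2$ there is a summable sequence of positive numbers $\varepsilon_k$, $k\ge0$, such that
\[
\|e^{i\re(\zeta G)}\|_p\le e^{C2^k}\qquad\text{whenever }\zeta\in\mathbb C\text{ and }|\zeta|\varepsilon_k\le2^k.
\]
\end{thm}

\begin{proof}
The constant term of $G$ contributes a unimodular factor, so we assume that $\hat G(0)=0$. First let $G$ be a polynomial. Decompose it by lemma \ref{lem:dec} and put
\[
\varepsilon_k=\sum_j2^{-|j-k|/q}m_j,\qquad\text{so that}\qquad\sum_k\varepsilon_k\le C_q\|G\|_1 .
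\]
Let $K=2^k$, assume that $|\zeta|\varepsilon_k\le K$, and write $X_j=\re(\zeta G_j)$.

For $j\le k$ we have $|\zeta|m_j/2^j\le4^{k-j}$. Lemma \ref{lem:low} gives
\[
\sum_{j\le k}\log\|e^{iX_j}\|_1\le\sum_{j\le k}4\cdot2^j\log(6\cdot4^{k-j})\le C_1K
\]
with an absolute constant $C_1$.

For the remaining part $X=\sum_{j>k}X_j$ we use the power series. From $\|F\|_p\le\|F\|_1^{1-2/q}\|F\|_{L^2}^{2/q}$, H\"older's inequality and lemma \ref{lem:dec}(3) we get
\[
\|X_{j_1}\cdots X_{j_r}\|_p\le\prod_{l=1}^r|\zeta|m_{j_l}(12r/2^{j_l})^{1/q}.
\]
Summation over $j_1,\dots,j_r>k$ yields $\|X^r\|_p\le\big(K(12r/K)^{1/q}\big)^r$. Since $r!\ge(r/e)^r$ and $(a/r)^r\le e^a$ for $a>0$,
\[
\frac{\|X^r\|_p}{r!}\le\big(10(K/r)^{1/p}\big)^r=2^{-r}(20^pK/r)^{r/p}\le2^{-r}e^{400K}.
\]
Thus $\|e^{iX}\|_p\le2e^{400K}$. The claim for polynomials follows, because $\|e^{i\re(\zeta G)}\|_p\le\|e^{iX}\|_p\prod_{j\le k}\|e^{iX_j}\|_1$.

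In general, apply this to the partial sums $G^{(N)}$ of the Fourier series of $G$. Along a subsequence, the corresponding numbers $\varepsilon_k^{(N)}$ converge to a limit $\varepsilon_k'$ for every $k$, and $\sum_k\varepsilon'_k<\infty$ by Fatou's lemma. Put $\varepsilon_k=\varepsilon_k'+2^{-k}$. If $|\zeta|\varepsilon_k\le2^k$, then the estimate holds for $G^{(N)}$ far out in the subsequence. It passes to the limit, since the exponential is continuous on $\F\ell^1$.
\end{proof}

\begin{rem}
For real $G$, the set of $u>0$ with $\log\|e^{iuG}\|_p>C2^k$ has measure at most $2^{-k}\varepsilon_k$ with respect to $u^{-2}du$. This proves \eqref{eq:nqa}. The estimate should be contrasted with Rudin's theorem \cite{Ru} that only analytic functions operate from all of $\F\ell^1$ to $\F\ell^p$ when $p<2$.
\end{rem}

\section{A log-log Tauberian theorem and density theorems}\label{sec:density}

We begin with the commutative statement. For $H=1$ it says that the translates of $\hat G$ span $\ell^p(\Z^n)$ as soon as $M(|G|)$ is integrable.

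\begin{thm}\label{thm:torus}
Let $M$ be a gauge satisfying \eqref{eq:lev}, and let $G,H\in\F\ell^1(\T^n)$ satisfy $\int|H|^2M(|G|)<\infty$. Then $H$ lies in the closure of $G\cdot\F\ell^1$ in $\F\ell^p$ for every $p>1$.
\end{thm}

\begin{proof}
We may assume that $p<2$. Choose $1<p_0<p$ and write $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2$. Let $C$ and $\varepsilon_k$ be given by theorem \ref{thm:exp} for $G$ and $p_0$. Consider the Bessel function
\[
J(w)=\int_0^1e^{i\re(e^{2\pi i\tau}w)}\,d\tau=\sum_{r\ge0}\frac{(-w\overline w/4)^r}{(r!)^2},\qquad w\in\mathbb C,
\]
and put $Q_k=J(G/\varepsilon_k)^{2^k}$. The series shows that $1-Q_k\in G\cdot\F\ell^1$, so it suffices to prove that $\liminf_k\|HQ_k\|_p=0$. The integral shows that $Q_k$ is an average of functions $e^{i\re(\zeta G)}$ with $|\zeta|\varepsilon_k\le2^k$. Hence
\[
\|HQ_k\|_{p_0}\le\|H\|_1e^{C2^k}.
\]

Fix $l\in\N$ with $\vartheta2^{l-1}>C$. As $J$ vanishes at infinity, there is $b>0$ such that $|J(w)|^2\le e^{-2^l}$ for $|w|\ge b$. Since $\sum_ks_k=\infty$ and $\sum_k\varepsilon_k<\infty$, we have $b\varepsilon_k<s_{k+l}$ for infinitely many $k$. For these $k$,
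\[
|Q_k|^2\le e^{-2^{k+l}}M(|G|)\qquad\text{everywhere}.
\]
Where $|G|\ge b\varepsilon_k$ this follows from the choice of $b$, and elsewhere the right side exceeds $1$. Thus $\|HQ_k\|_2=O(e^{-2^{k+l-1}})$. Interpolation gives $\|HQ_k\|_p=O\big(e^{(C-\vartheta2^{l-1})2^k}\big)$, which tends to $0$.
\end{proof}

\begin{thm}\label{thm:op}
Let $M$ be a gauge satisfying \eqref{eq:lev}, let $S\in\SC^1$ and let $1<p<\infty$.
\begin{enumerate}
\item If $T\in\SC^1$ and $|\F_WT|^2M(|\F_WS|)$ is locally integrable, then $T$ lies in the closure of $L^p\ast S$ in $\SC^p$.
\item If $M(|\F_WS|)$ is locally integrable on the complement of a $p$-negligible set $E$, then $L^p\ast S$ is dense in $\SC^p$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Using an approximate identity, we may approximate $T$ in $\SC^p$ by operators $g\ast T$ with $\F_\sigma g\in C_c^\infty$. These satisfy the hypothesis as well. After a partition of unity we may therefore assume that $\F_WT$ has compact support in an open cube $I$ of side $1/2$.

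Let $H$ be the periodization of $\F_WT$. Let $G$ be the periodization of $g_1\F_WS$, where $g_1$ is smooth, equal to $1$ on $I$, and supported inside the concentric unit cube. By lemma \ref{lem:per} both belong to $\F\ell^1$, and $\int|H|^2M(|G|)<\infty$. Theorem \ref{thm:torus} provides $P_k\in\F\ell^1$ with $\|H-P_kG\|_p\to0$.

Take $g_2\in C_c^\infty(I)$ equal to $1$ on the support of $\F_WT$, and define $f_k,r_k\in L^1\cap L^\infty$ by
\[
\F_\sigma f_k=g_2P_k,\qquad\F_\sigma r_k=\frac{g_2}{\F_WT_0}\,(H-P_kG).
\]
Comparing Fourier-Wigner transforms, we see that $T-f_k\ast S=r_k\ast T_0$. The $\SC^p$ norm of this operator is at most $\|r_k\|_{L^p}$, which tends to $0$ by lemma \ref{lem:per}.

(2) Part (1) applies to $T=g\ast T_0$ whenever $\F_\sigma g\in C_c^\infty(\R^{2d}\setminus E)$. Such functions $g$ are dense in $L^p$, so these operators are dense in $\SC^p$ by proposition \ref{prop:qha}.
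\end{proof}

\subsection{The case of localization operators}
Rank-one operators $S$ lead to our main result.

\begin{thm}\label{thm:main}
Let $M$ be a gauge, $d\ge1$ and $1<p<2$. Write $A=A(\varphi_2,\varphi_1)$. The following are equivalent.
\begin{enumerate}
\item $\int_0^1\log\log M(s)\,ds=\infty$.
\item For all $\varphi_1,\varphi_2\in L^2(\R^d)$, the closure of $\{\loc:f\in L^p\}$ in $\SC^p$ contains every $T\in\SC^1$ for which $|\F_WT|^2M(|A|)$ is locally integrable.
\item For all $\varphi_1,\varphi_2\in L^2(\R^d)$ such that $M(|A|)$ is locally integrable outside a $p$-negligible set, $\{\loc:f\in L^p\}$ is dense in $\SC^p$.
\item For all $S\in\SC^1$ such that $M(|\F_WS|)$ is locally integrable on $\R^{2d}$, the set $L^p\ast S$ is dense in $\SC^p$.
\end{enumerate}
\end{thm}

\begin{proof}
By theorem \ref{thm:op} and proposition \ref{prop:qha}(1), statement (1) implies (2) and (4). The proof of theorem \ref{thm:op}(2) shows that (2) implies (3). If (1) fails, then (3) and (4) fail by theorem \ref{thm:sharp} below.
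\end{proof}

\begin{rem}
\begin{enumerate}
\item If $\exp\exp(c/|A|)$ is locally integrable for some $c>0$, then the localization operators are dense in $\SC^p$ for all $1<p<\infty$. More precisely, a gauge with $\log\log M(s)=s^{-1}(\log\frac1s)^{-\alpha}$ near $0$ works if and only if $\alpha\le1$.
\item The theorem determines the admissible gauges completely. It does not give a necessary condition for an individual pair of windows.
\item The exceptional set in our counterexample to (3) is the union of hyperplanes $E_0$. We do not know whether it can be taken empty for a rank-one operator, as it is in (4).
\end{enumerate}
\end{rem}

\section{Optimality of the log-log condition}\label{sec:sharp}

The counterexamples are built from a distribution that lives on the common zeros of functions which are close to $1$ on most of the circle. Distributions in $\F\ell^q$ of this kind were first constructed by Lev and Olevskii \cite{LO}, following Piatetski-Shapiro. We need a version with control of the order, which is proved in appendix \ref{app}.

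\begin{prop}\label{prop:blocks}
For $2<q<\infty$ there is $L\in\N$ with the following property. Let $\Omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\int_1^\infty\Omega(u)u^{-2}du<\infty$. Then there are real, even functions $Y_0,Y_1,\ldots\in\F\ell^1(\T)$, whose spectra are disjoint subsets of $\{\pm8^j:j\ge1\}$, and a nonzero $D\in\F\ell^q(\T)$ such that, with $F_k=1+Y_k$ and $n_k=L2^k$ for $k\ge1$,
\begin{enumerate}
\item $\|F_k\|_1\le L$ and $|\{|Y_k|>1/2\}|\le2e^{-2^{k+2}}$;
\item $F_k^{n_k}D=0$;
\item $\int_\R e^{\Omega(|u|)}\|e^{iuY_0}D\|_q\,du<\infty$.
\end{enumerate}
\end{prop}

Given a nonincreasing sequence of positive numbers $\sigma_k\to0$, we put
\begin{equation}\label{eq:W}
w_k=4(\sigma_k-\sigma_{k+1}),\qquad W=\sum_{k\ge1}w_kF_k^2\in\F\ell^1(\T).
\end{equation}

\begin{lem}\label{lem:size}
If $M$ is a gauge with $s_k=o(\sigma_k)$, then $M(cW)$ is integrable for every $c>0$.
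\end{lem}

\begin{proof}
We have $W\ge\sigma_k$ wherever $|Y_j|\le1/2$ for all $j\ge k$. So $|\{W<\sigma_k\}|\le3e^{-2^{k+2}}$. For large $k$, the inequality $M(cW)>e^{2^k}$ implies $cW\le s_k<c\sigma_k$. The claim follows, since $\sum_ke^{2^{k+1}}e^{-2^{k+2}}<\infty$.
\end{proof}

Adding a real function to $iW$ cannot decrease its modulus. We use this freedom to make Malliavin's integral $\int e^{iuG}du$ from \cite{Ma} converge when it is applied to $D$.

\begin{prop}\label{prop:noncyclic}
Let $2<q<\infty$, and let $M$ be a gauge for which \eqref{eq:lev} fails. For a suitable choice of $(\sigma_k)$, $\Omega$ and $v\in\R$, the function
\begin{equation}\label{eq:G}
G=Y_0-v+iW
\end{equation}
satisfies $M(c|G|)\in L^1(\T)$ for all $c>0$, and $GD'=0$ for some nonzero $D'\in\F\ell^q(\T)$.
\end{prop}

\begin{proof}
The sequence $(s_k)$ is nonincreasing and summable. Pick indices $k_j$ with $\sum_k\min(s_k,s_{k_j})\le2^{-j}$, and set $\sigma_k=2^{-k}+\sum_{j\ge1}\min(s_k,s_{k_j})$. Then $s_k=o(\sigma_k)$ and $\sum_kkw_k=4\sum_k\sigma_k<\infty$. The first claim follows from lemma \ref{lem:size}, since $|G|\ge W$.

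Put $a_k=eL^2w_k/n_k$ and $\Omega(u)=\sum_kn_k\log(1+a_ku)$. For $a>0$ and any $k\ge1$,
\[
\int_1^\infty\log(1+au)\frac{du}{u^2}=\log(1+a)+a\log(1+1/a)\le a(1+k\log4)+4^{-k}.
\]
Hence $\Omega$ is admissible in proposition \ref{prop:blocks}.

On the distributions annihilated by $F_k^{n_k}$, the function $e^{-uw_kF_k^2}$ acts as the partial sum of order $n_k$ of its exponential series. We have $\sum_{j\le n}a^j/j!\le(1+ea/n)^n$, because $n!/(n-j)!\ge(n/e)^j$. So this partial sum has $\F\ell^1$ norm at most $(1+a_k|u|)^{n_k}$. Multiplying over $k$, we find that
\[
\|e^{iu(Y_0+iW)}D\|_q\le e^{\Omega(|u|)}\|e^{iuY_0}D\|_q .
\]
Thus $u\mapsto e^{iu(Y_0+iW)}D$ is a continuous, integrable and nonzero function with values in $\F\ell^q$. Its Fourier transform does not vanish identically, which means that
\[
D'=\int_\R e^{iuG}D\,du\ne0
\]
for some $v\in\R$. Finally, $iGD'$ is the integral of the integrable derivative of an integrable function, and therefore zero.
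\end{proof}

\subsection{Construction of windows}
We now place $G$ inside an ambiguity function by means of sparse sums of translates of one function. Sums of this type are used in \cite{DJLT} to prescribe open sets of zeros. We first solve the discrete problem.

\begin{lem}\label{lem:seq}
Let $G$ be given by \eqref{eq:G}, or let $G=iW$. There are $a,b\in\ell^2(\Z)$ such that the functions $c_m=\sum_na_nb_{n-m}e_n$ satisfy $c_0=G$ and have no zeros for $m\ne0$.
\end{lem}

\begin{proof}
Let $\Lambda=\{0\}\cup\{\pm8^j:j\ge1\}$. The spectrum of $G$ lies in $\Sigma=\Lambda+\Lambda$. If $0\ne n=y+x$ with $x,y\in\Lambda$ and $|x|\le|y|$, then $7/8\le n/y\le2$. So $n$ determines its leading term $y$, and also $x$.

Begin with $a_n=|\hat G(n)|^{1/2}$ and $b_n=\hat G(n)/a_n$, where $0/0=0$. Then $c_0=G$. We claim that for every $m\ne0$
\begin{equation}\label{eq:cm}
c_m=P+QY_k
\end{equation}
for some $k\ge1$ and some trigonometric polynomials $P$ and $Q$. If $n,n-m\in\Sigma$ and $|n|$ is large, then the two leading terms agree. Thus $n=y+x$ and $n-m=y+x'$ with $x-x'=m$. This equation has at most two solutions in $\Lambda$, of the form $(x,x')$ and $(-x',-x)$. For $x\in\Lambda$ and $y\in\Lambda$ with $|y|>|x|$,
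\[
\hat G(y+x)=2i\sum_{k\ge1}w_k\hat F_k(x)\hat Y_k(y)+\delta_{x,0}\hat Y_0(y).
\]
At least one of $x,x'$ is nonzero. Hence $a_{y+x}b_{y+x'}$ vanishes for large $|y|$ unless the nonzero ones among $x,x'$ lie in the spectrum of a single $Y_k$ with $k\ge1$. In that case $k$ is the same for both solutions, and $a_{y+x}b_{y+x'}$ is a constant multiple of $\hat Y_k(y)$ for large $|y|$. This proves \eqref{eq:cm}.

Enumerate the nonzero integers as $m_1,m_2,\dots$ with $|m_j|\le j$. Let $\eta_j$ be independent and uniformly distributed in the unit disc. We add the new entries
\[
a_{4\cdot8^j}=2^{-j}\eta_j,\qquad b_{4\cdot8^j-m_j}=2^{-j}\qquad(j\ge1).
\]
The two positions with index $j$ have distance more than $8^j$ from $\Sigma$ and from the positions with other indices. So $c_0$ is unchanged, and each $c_m$ changes by a polynomial, which preserves \eqref{eq:cm}. Moreover, $\eta_j$ enters $c_{m_j}$ only through the term $4^{-j}\eta_je_{4\cdot8^j}$.

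Fix all the variables except $\eta_j$. By \eqref{eq:cm}, $c_{m_j}$ can have a zero only if $\eta_j$ lies in the image of the graph of $Y_k$ under a certain smooth map from $\T\times\R$ to $\mathbb C$. The graph has area zero, and so has its image. Almost surely, then, no $c_m$ with $m\ne0$ has a zero.
\end{proof}

\begin{lem}\label{lem:win}
For $G$ as in lemma \ref{lem:seq} there are $\varphi_1,\varphi_2\in L^2(\R^d)$ such that $A=A(\varphi_2,\varphi_1)$ has the following properties.
\begin{enumerate}
\item On the strip $|x_1|<1/2$ we have $A(z)=U(z)G(\omega_1)$, where $U$ is continuous, has no zeros, and is smooth for $0<x_1<1/2$.
\item All zeros of $A$ outside this strip lie in $E_0$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $d=1$ and to take tensor products with a Gaussian. Let $\phi(t)=e^t\mathbf 1_{[0,1/2]}(t)$. Then $V_\phi\phi(x,\omega)=0$ for $|x|\ge1/2$, while for $|x|<1/2$
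\[
V_\phi\phi(x,\omega)=e^{-x}\int_{\max(0,x)}^{1/2+\min(0,x)}e^{(2-2\pi i\omega)t}\,dt\ne0 .
\]
Put $\varphi_2=\sum_na_n\phi(\cdot-n)$ and $\varphi_1=\sum_n\overline{b_n}\phi(\cdot-n)$. Expanding the sums gives
\[
V_{\varphi_1}\varphi_2(x,\omega)=V_\phi\phi(x-m,\omega)\,c_m(-\omega)\qquad\text{for }|x-m|<1/2,\ m\in\Z.
\]
Both claims follow, as $c_0=G$ is even.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $1<p<2$, and let $M$ be a gauge for which \eqref{eq:lev} fails.
\begin{enumerate}
\item There are $\varphi_1,\varphi_2\in L^2(\R^d)$ such that $M(|A(\varphi_2,\varphi_1)|)$ is locally integrable outside $E_0$, but $\{\loc:f\in L^p\}$ is not dense in $\SC^p$.
\item There is $S\in\SC^1$ such that $M(|\F_WS|)$ is locally integrable on $\R^{2d}$, but $L^p\ast S$ is not dense in $\SC^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $G$ and $D'$ from proposition \ref{prop:noncyclic}. For (1), let $S=\langle\cdot,\varphi_1\rangle\varphi_2$ with the windows of lemma \ref{lem:win}. For (2), let $S=g_0\ast T_0$, where $\F_\sigma g_0(z)=e^{-|z|^2}G(\omega_1)$. In both cases the integrability claim holds, because $M(c|G|)\in L^1(\T)$ for all $c>0$. Furthermore, in both cases $\F_\sigma(S\ast T_0)=U_1(z)G(\omega_1)$ for $0<x_1<1/2$, with $U_1$ smooth.

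Choose $g\in C_c^\infty$ supported in this strip such that $h=g(z)D'(\omega_1)\ne0$. By lemma \ref{lem:per}, $h\in\F L^q$. The same lemma, applied to the partial sums of the Fourier series of $D'$, justifies the identity
\[
\F_\sigma(S\ast T_0)\cdot h=(U_1g)\cdot(GD')(\omega_1)=0.
\]
So the nonzero function $\F_\sigma h\in L^q$ has vanishing convolution with $S\ast T_0$. The translates of $S\ast T_0$ therefore do not span $L^p$, and proposition \ref{prop:qha}(4) completes the proof.
\end{proof}

\begin{exmp}\label{ex:beyond}
Fix $1<p<2$. Take $\sigma_k=k^{-1/2}$ in \eqref{eq:W}, with $\Omega=0$, and apply lemma \ref{lem:win} to $G=iW$. The gauge $M(s)=\exp\exp(1/s)$ has $s_k=O(1/k)$. By lemma \ref{lem:size} and theorem \ref{thm:op}, the localization operators are dense in $\SC^r$ for all $1<r<\infty$. On the other hand, $F_k^{n_k}D=0$ and Wiener's lemma imply that $D$ is supported in the zero set of each $F_k$, and hence in that of $W$. So the zero set of $A$ supports a nonzero distribution $g(z)D(\omega_1)\in\F L^q$ and is not $p$-negligible. Thus theorem \ref{thm:main} applies to windows that exhibit the phenomenon of Lev and Olevskii.
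\end{exmp}

\appendix
\section{Proof of proposition \ref{prop:blocks}}\label{app}

We combine Malliavin's integrals with random series, as in Kahane's treatment of non-synthesis \cite{Ka}. Let $\xi_j$, $j\ge1$, be independent and uniformly distributed in $[-1,1]$, and put $X_j(t)=\xi_j\cos(2\pi8^jt)$.

\begin{lem}\label{lem:random}
For $2<q<\infty$ there is $0<\gamma\le1$ with the following property. Let $(b_j)_{j\in I}$ be real and absolutely summable, and let $\Psi$ be a random function with $|\Psi|\le1$ that depends only on the $\xi_j$ with $j\notin I$. Then
\[
\E\Big\|\Psi\exp\Big(i\sum_{j\in I}b_jX_j\Big)\Big\|_q\le e^{-\gamma\nu},\qquad\nu=\#\{j\in I:|b_j|\ge1\}.
\]
\end{lem}

\begin{proof}
Call the function inside the norm $F$. We have
\[
\|F\|_4^4=\iiint_{\T^3}F(t)\overline{F(t+h)F(t+h')}F(t+h+h')\,dt\,dh\,dh' .
\]
The corresponding second difference of $\cos(2\pi8^jt)$ has modulus
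\[
d_j=4\,|\sin(\pi8^jh)\sin(\pi8^jh')\cos(\pi8^j\tau)|,\qquad\tau=2t+h+h'.
\]
Integration over the $\xi_j$ with $j\in I$ gives
\[
\E\|F\|_4^4\le\iiint_{\T^3}\prod_{j\in I}\min\Big(1,\frac1{|b_j|d_j}\Big)\,dt\,dh\,dh'.
\]
The triple $(h,h',\tau)$ is uniformly distributed in $\T^3$. Consider the event that the three trigonometric factors in $d_j$ all have modulus at least $2^{-1/2}$. It has probability $1/8$ and depends only on the $(j+1)$st octal digits of $h,h',\tau$. These events are therefore independent, and $d_j\ge\sqrt2$ on the $j$th one. Hence $\E\|F\|_4^4\le(\frac78+\frac1{8\sqrt2})^\nu$. Since $\|F\|_2\le1$, we have $\|F\|_q\le\|F\|_4^\theta$ with $\theta=\min(1,2-4/q)$, and Jensen's inequality finishes the proof.
\end{proof}

\emph{The functions $Y_k$:} Fix an integer $L\ge10^5/\gamma$ and a bijection $j:\N_0\times\N_0\to\N$. For $k\ge1$ let $R_k=n_k/20$ and
\[
Y_k=\sum_{l\ge0}a_{k,l}X_{j(k,l)},\qquad a_{k,l}=R_k^{-1}e^{-\gamma l/(3n_k)}.
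\]
Then $\sum_la_{k,l}\le80/\gamma$ and $\sum_la_{k,l}^2\le1600/(\gamma n_k)$. The set $\{8^j\}$ is dissociated, so lemma \ref{lem:rudin} gives part (1) of the proposition for every value of $\xi$.

For $u\ge1$ let $\Omega_1(u)=(\Omega(u)+2\log u)/\gamma$. Define $a_{0,l}$ by $1/a_{0,l}=\min\{u\ge1:\Omega_1(u)\ge l\}$. Then $\sum_{l\ge0}a_{0,l}=\int_1^\infty(1+\lfloor\Omega_1(u)\rfloor)u^{-2}du<\infty$, and we put $Y_0=\sum_{l\ge0}a_{0,l}X_{j(0,l)}$.

Set $\lambda_k(u)=\exp(-\gamma\,\#\{l:|u|a_{k,l}\ge1\})$. By construction,
\begin{equation}\label{eq:lambda}
\lambda_0(u)\le u^{-2}e^{-\Omega(|u|)}\quad(|u|\ge1),\qquad
\lambda_k(u)\le\min\big(1,(R_k/|u|)^{3n_k}\big)\quad(k\ge1).
\end{equation}

\emph{The distribution $D$:} Let $\chi$ be smooth and supported in $[0,2]$, with $0\le\chi\le1$ and $\chi=1$ on $[1/2,3/2]$. Write $\chi(v)=\int\kappa(u)e^{iuv}du$, so that $|\kappa^{(n)}|\le2^n$ for all $n$. Let $\rho_k$ be the Taylor polynomial of $\kappa$ at $0$ of order $n_k-1$, and let $r_k=\rho_k-\kappa$. Then $|r_k(u)|\le(2|u|)^{n_k}/n_k!$, and \eqref{eq:lambda} gives
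\[
\delta_k:=\int_\R|r_k|\lambda_k\le4R_k\frac{(2R_k)^{n_k}}{n_k!}\le n_k(e/10)^{n_k}.
\]
In particular, $\prod_k(1+\delta_k)<3/2$.

Formally, $D$ is the product over $k$ of the distributions $\int\rho_k(u)e^{iuF_k}du$. To define it, we insert $\rho_k=\kappa+r_k$ and expand. For a finite set $B\subset\N$ and $\mathbf u\in\R^B$ put
\[
U_B(\mathbf u)=\prod_{k\in B}e^{iu_kF_k}\prod_{k\notin B}\chi(F_k),\qquad
D_B=\int_{\R^B}U_B(\mathbf u)\prod_{k\in B}r_k(u_k)\,d\mathbf u .
\]
The map $\mathbf u\mapsto U_B(\mathbf u)$ is continuous into $L^2\subset\F\ell^q$. Lemma \ref{lem:random} shows that
\begin{equation}\label{eq:EU}
\E\|e^{iuY_0}U_B(\mathbf u)\|_q\le\lambda_0(u)\prod_{k\in B}\lambda_k(u_k).
\end{equation}
Taking $u=0$, we see that almost surely all the integrals $D_B$ and the series $D=\sum_BD_B$ converge absolutely in $\F\ell^q$. For general $u$ we get $\E\|e^{iuY_0}D\|_q\le\frac32\lambda_0(u)$. By \eqref{eq:lambda}, part (3) therefore holds almost surely.

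The function $D_\emptyset=\prod_k\chi(F_k)$ has integral larger than $1/2$ by part (1), while $\E\sum_{B\ne\emptyset}\|D_B\|_q<1/2$. Hence $\hat D(0)\ne0$ with positive probability.

\emph{Proof of part (2):} Let $k\in B$ and $B'=B\setminus\{k\}$. Since $U_{B'}=\int\kappa(u_k)U_B\,du_k$,
\[
D_B+D_{B'}=\int_{\R^{B'}}\Big(\int_\R\rho_k(u_k)U_B(\mathbf u)\,du_k\Big)\prod_{l\in B'}r_l(u_l)\,du_l .
\]
By \eqref{eq:lambda} and \eqref{eq:EU}, almost surely $(1+|u_k|)^{n_k}\|U_B(\mathbf u)\|_q$ is integrable in $u_k$ for almost all values of the other variables. As $\partial U_B/\partial u_k=iF_kU_B$, we may integrate by parts $n_k$ times and obtain
\[
(-iF_k)^{n_k}\int_\R\rho_kU_B\,du_k=\int_\R\rho_k^{(n_k)}U_B\,du_k=0 .
\]
Summation over the sets $B$ that contain $k$ gives $F_k^{n_k}D=0$ almost surely. All the assertions of the proposition thus hold simultaneously with positive probability.\qed

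\end{document}
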